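\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\pr}{\mathbin{\#}}
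\renewcommand{\epsilon}{\varepsilon}

\title[Haydys monopoles with arbitrary symmetry breaking]{Haydys monopoles with arbitrary symmetry breaking, and the singularities of their moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monopoles, Haydys equation, symmetry breaking, Nahm transform}
\subjclass[2020]{53C07, 58D27}

\begin{document}

\begin{abstract}
Nagy and Oliveira proved that the moduli space of Haydys monopoles on $\R^3$ is smooth near the Bogomolny moduli space when the symmetry breaking is maximal, and conjectured that this hypothesis is unnecessary. We prove the conjecture for every compact structure group and every finite energy monopole. The smooth neighborhood we obtain is a disc bundle in the tangent bundle of the Bogomolny moduli space, and its radius depends only on the energy.

We then study the whole moduli space. We identify it with the space of complex monopoles modulo complex gauge transformations, and we show that it can be singular for every compact simple group not locally isomorphic to $\SU(2)$ or $\SU(3)$.
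\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Preparation and motivation}

Let $G\subset \mathrm U(n)$ be a compact Lie group. Give its Lie algebra $\g$ an invariant inner product, scaled so that $|[\xi,\eta]|\le|\xi||\eta|$. A \emph{Haydys monopole} on $\R^3$ consists of a $G$-connection $\nabla$, a $\g$-valued 1-form $a$, and $\g$-valued functions $\Phi,\Psi$ satisfying
\begin{align*}
 *F_\nabla-d_\nabla\Phi-\tfrac12*[a\wedge a]+[a,\Psi]&=0,\\
 *d_\nabla a-d_\nabla\Psi-[a,\Phi]&=0,\\
 d_\nabla^*a+[\Psi,\Phi]&=0.
\end{align*}
Put $A=\nabla+\Phi\,dx_0$, $B=a+\Psi\,dx_0$ and $\bA=A+iB$, and regard these as $x_0$-independent fields on $\R^4$. By \cite[Section 2]{NO}, the equations become
\begin{equation}\label{eq:H}
 F_\bA^+=0,\qquad \m(\bA):=d_A^*B=0.
\end{equation}
Solutions of the first equation alone are \emph{complex monopoles}, and solutions with $B=0$ are \emph{Bogomolny monopoles}. We use this notation throughout, so $\nabla_A$ has four components, one of which is $\ad\Phi$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and omit $p$ when $p=2$.

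To form moduli spaces one must fix the behavior at infinity. Let $A_*$ be any smooth Bogomolny monopole with $0<\cE_*:=\|F_{A_*}\|^2<\infty$, and set
\[
 W_1=\{c\in L^2:\nabla_{A_*}c\in L^2\},\qquad W_2=\{u\in L^6:\nabla_{A_*}u\in W_1\}.
\]
The configuration space is $\cC=A_*+W_1(\Lambda^1\otimes\g_\C)$. Its elements have $F_A,\nabla_AB,[B\wedge B]\in L^2$, so they have finite energy in the sense of \cite{NO}. The gauge groups $\cG$ and $\cG_\C$ consist of the maps $g$ to $G$ and to $G_\C$ with $g-1\in W_2$. The quotient $\cC/\cG$ is a Hilbert manifold (Lemma \ref{lem:quot}). It contains the framed moduli spaces
\[
 \cM_B\subset\cM_H\subset\cC/\cG
\]
of Bogomolny and Haydys monopoles. Tangent vectors to $\cM_B$ are the $L^2_1$ solutions of the gauge fixed linearized equation, as in \cite[Definition 3.5]{NO}. A point of $\cM_H$ is \emph{smooth} if $\cM_H$ is a smooth submanifold of $\cC/\cG$ near it.

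Nagy and Oliveira \cite[Main Theorem 1]{NO} showed that the points of $\cM_B$ are smooth points of $\cM_H$, and that the normal bundle of $\cM_B$ is isomorphic to $T\cM_B$. They assume an asymptotic expansion of the monopole and \emph{maximal symmetry breaking}, which means that the limit of $\Phi$ at infinity is a regular element of $\g$. In \cite[Remark 3.4]{NO} they conjecture that the theorem holds for all types of symmetry breaking.

Since then, Bogomolny monopoles with arbitrary symmetry breaking have been constructed by Charbonneau and Nagy \cite{CN}, their moduli spaces have been built by Mendizabal \cite{Me}, and their asymptotics have been found by Cherkis and Stern \cite{CS}. These works do not treat the Haydys equation. As far as we know, both the conjecture and the question whether all of $\cM_H$ is smooth have remained open.

\subsection{Main results}

The first theorem proves the conjecture. It also replaces the neighborhood of \cite{NO}, whose radius may vary along $\cM_B$, by a uniform one.

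\begin{Mtheorem}[Existence and smoothness]\label{M1}
There is an absolute constant $\epsilon>0$ such that the following holds for all $G$ and $A_*$. The space $\cM_B$ is a manifold whose components have finite, positive dimension, and there is a canonical diffeomorphism
\[
 \Xi:\bigl\{v\in T\cM_B:\|v\|<\epsilon\,\cE_*^{-1/2}\bigr\}\longrightarrow \mathcal U
\]
onto an open set $\mathcal U$ of smooth points of $\cM_H$. Moreover:
\begin{enumerate}
\item[(a)] $\Xi$ is the identity on $\cM_B$, and its fiber derivative there is $v\mapsto iv$. Hence the normal bundle of $\cM_B$ is isomorphic to $T\cM_B$, and every point of $\cM_B$ is a limit of Haydys monopoles with $B\ne0$.
\item[(b)] $\mathcal U$ contains every point of $\cM_H$ with $\|F_A\|\,\|B\|<\epsilon$.
\item[(c)] Every point of $\cM_H$ with $\|B\|_3<\epsilon$ is smooth.
\end{enumerate}
\end{Mtheorem}

The preprint \cite{CS} is used only to show that $\dim\cM_B<\infty$. The rest of the proof needs no information about $A_*$ beyond $\cE_*$.

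The second theorem describes all of $\cM_H$. No stability condition appears in it.

\begin{Mtheorem}[Complex gauge orbits]\label{M2}
Every $\cG_\C$-orbit in $\cC$ meets $\m^{-1}(0)$ in exactly one $\cG$-orbit, and the resulting map $\varpi:\cC\to\m^{-1}(0)/\cG$ is a smooth submersion. In particular, $\varpi$ induces a homeomorphism
\[
 \{\bA\in\cC:F_\bA^+=0\}/\cG_\C\ \cong\ \cM_H .
\]
\end{Mtheorem}

\begin{remark}
The model for this statement is the theorem of Donaldson \cite{Do} and Corlette \cite{Co} on flat connections. Kaledin and Verbitsky \cite{KV} studied the equation $\m=0$ for non-Hermitian Yang--Mills connections on compact K\"ahler manifolds. In that setting it is solvable exactly for semisimple connections; see \cite{PSZ} and the account in \cite[Section 3]{Wa}.
\end{remark}

One would like to drop the smallness conditions from Main Theorem \ref{M1} and conclude that $\cM_H$ is smooth everywhere. This is false, even under the hypotheses of \cite{NO}.

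\begin{Mtheorem}[Singular points]\label{M3}
Suppose that $\g$ has a simple factor other than $\su(2)$ and $\su(3)$. Then there is a monopole $A_*$ with maximal symmetry breaking such that the path component of $[A_*]$ in $\cM_H$ contains a point near which $\cM_H$ is not a $C^1$ submanifold of $\cC/\cG$.
\end{Mtheorem}

\begin{remark}
The product $\cE_*^{1/2}\|B\|$ is invariant under dilations of $\R^3$. For these groups, singular points therefore occur at every energy with $\|B\|=C_G\,\cE_*^{-1/2}$, so the power of $\cE_*$ in Main Theorem \ref{M1} is optimal. It also follows that the K\"ahler structure of \cite[Main Theorem 2]{NO} must be restricted to the smooth locus, as it is in the abstract of that paper. We do not know whether $\cM_H$ can be singular for $\SU(2)$ or $\SU(3)$. For a related failure of smoothness or irreducibility, concerning framed instanton sheaves on $\mathbb P^3$, see Hauzer and Langer \cite{HL}.
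\end{remark}

\subsection{Organization}
Section \ref{sec:lin} contains the linear analysis. Main Theorem \ref{M1} is proved in Section \ref{sec:local} by two contraction arguments, and Main Theorem \ref{M2} in Section \ref{sec:KH} by a continuity method. In Section \ref{sec:sing} we prove Main Theorem \ref{M3} by translating two commuting $\SU(2)$ monopoles in opposite imaginary directions until an explicit obstruction appears.

\section{Linear analysis}\label{sec:lin}

Let $\cA=A_*+W_1(\Lambda^1\otimes\g)$. Write $\cC_B\subset\cC_H\subset\cZ$ for the sets of Bogomolny, Haydys and complex monopoles in $\cC$. The symbol $\pr$ denotes a pointwise bilinear product built from the bracket (or from matrix multiplication, for gauge transformations). In Sections \ref{sec:lin} and \ref{sec:local} the constants $C$ are absolute, except in the proofs of Lemmas \ref{lem:quot} and \ref{lem:finite}.

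\subsection{Function spaces}

For $A\in\cA$ let $\dot W=\{u\in L^6:\nabla_Au\in L^2\}$, with norm $\|\nabla_Au\|$, and let $\|\cdot\|_{-1}$ be the dual norm. Put $W_0=L^2\cap\dot W^*$, and use the norms
\[
 \|f\|_{W_0}^2=\|f\|^2+\|f\|_{-1}^2,\qquad
 \|c\|_{W_1}^2=\|c\|^2+\|\nabla_Ac\|^2,\qquad
 \|u\|_{W_2}=\|\nabla_Au\|_{W_1}.
\]
Then $\nabla_A:W_{k+1}\to W_k$ is bounded. The inequalities of Kato and Sobolev give
\begin{equation}\label{eq:sob}
 \|u\|_6\le C\|\nabla_Au\|,\qquad \|c\|_4\le C\|c\|^{1/4}\|\nabla_Ac\|^{3/4},\qquad \|u\|_\infty\le C\|u\|_{W_2}.
\end{equation}
Elements of $W_2$ are continuous and tend to zero at infinity. Cutting off by $\chi(x/R)$, whose first two derivatives are bounded in $L^3$ uniformly in $R\ge1$, shows that $C_c^\infty$ is dense in $\dot W$, $W_1$ and $W_2$.

\begin{lemma}[Multiplication]\label{lem:mult}
The product $\pr$ is bounded as a map $W_2\times W_k\to W_k$ for $k=0,1,2$, and as a map $W_1\times W_1\to W_0$. For fixed $b\in W_1$, the map $c\mapsto b\pr c$ is compact from $W_1$ to $W_0$.
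\end{lemma}

\begin{proof}
By the Leibniz rule and \eqref{eq:sob}, multiplication by $u\in W_2$ is bounded on $W_1$, $W_2$ and $\dot W$. The case $k=0$ follows by duality. Next,
\[
 \|b\pr c\|\le C\|b\|_4\|c\|_4,\qquad \|b\pr c\|_{-1}\le C\|b\pr c\|_{6/5}\le C\|b\|\,\|c\|_3 .
\]
Compactness holds for $b\in C_c^\infty$ by Rellich's theorem, and in general by density.
\end{proof}

In particular, the spaces do not depend on $A\in\cA$. If $\|A'-A\|_{W_1}\le1$, the norms defined by $A$ and $A'$ are equivalent with absolute constants.

\begin{remark}
Following Taubes \cite{Ta}, the paper \cite{NO} takes perturbations in $\dot W$ and measures errors in $L^2$. Maximal symmetry breaking is what makes the bracket bounded between those spaces. With $W_1$ and $W_0$ in their place, no property of $\Phi$ is needed.
\end{remark}

\subsection{The Green operator}

Let $\Delta_A=\nabla_A^*\nabla_A$, and let $D_A=(d_A^*,\sqrt2\,d_A^+)$ act on 1-forms. The Weitzenb\"ock formulas on $\R^4$ are
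\begin{equation}\label{eq:W}
 D_A^*D_A=\Delta_A+F_A\pr,\qquad D_AD_A^*=\Delta_A+F_A^+\pr .
\end{equation}
In particular, $d_A^+d_A^*=\frac12\Delta_A+F_A^+\pr$ on self-dual forms.

\begin{lemma}\label{lem:ell}
Let $A\in\cA$. If $c\in L^2$ and $D_Ac\in L^2$, then $c\in W_1$ and
\begin{align}
 \|\nabla_Ac\|^2&\le\|D_Ac\|^2+C\|F_A\|\,\|c\|_4^2,\label{eq:e1}\\
 \|\nabla_Ac\|&\le C\bigl(\|D_Ac\|+\|F_A\|^2\|c\|\bigr).\label{eq:e2}
\end{align}
\end{lemma}

\begin{proof}
For $c\in W_1$, \eqref{eq:e1} follows from \eqref{eq:W} by density. Then \eqref{eq:sob} and Young's inequality give \eqref{eq:e2}. In general, the coefficients of $A$ are locally in $L^6$. Elliptic regularity gives first $c\in W^{1,3/2}_{\rm loc}\subset L^3_{\rm loc}$ and then $c\in W^{1,2}_{\rm loc}$. Apply \eqref{eq:e2} to $\chi(x/R)c$ and let $R\to\infty$.
\end{proof}

For $\bA=A+iB\in\cC$ put $L_\bA=\Delta_A-\sum_\mu(\ad B_\mu)^2$. If $\xi\in W_2(\g)$, then
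\begin{equation}\label{eq:L}
 d_\bA(i\xi)=-[B,\xi]+i\,d_A\xi,\qquad d\m_\bA\bigl(d_\bA(i\xi)\bigr)=L_\bA\xi .
\end{equation}

\begin{proposition}\label{prop:green}
The operator $L_\bA:W_2\to W_0$ is an isomorphism, and
\begin{equation}\label{eq:sup}
 \|u\|_\infty\le C\bigl(\|L_\bA u\|+\|u\|_6\bigr).
\end{equation}
If $A\in\cA$ and $\|F_A\|\le2$, then $\Delta_A^{-1}:W_0\to W_2$ has norm at most $C$.
\end{proposition}

\begin{proof}
The form $\|\nabla_Au\|^2+\|[B,u]\|^2$ is bounded and coercive on $\dot W$. So for $f\in W_0$ there is a unique weak solution $u\in\dot W$ of $L_\bA u=f$, and $\|\nabla_Au\|\le\|f\|_{-1}$. Kato's inequality gives
\[
 \Bigl(1-\sum\partial_j^2\Bigr)|u|\le|f|+|u|.
\]
Convolving with $e^{-|x|}/4\pi|x|\in L^2\cap L^{6/5}$ proves \eqref{eq:sup}. Now
\[
 D_A(d_Au)=\Bigl(f+\sum(\ad B_\mu)^2u,\ \sqrt2\,[F_A^+,u]\Bigr)\in L^2 .
\]
Lemma \ref{lem:ell} shows that $u\in W_2$, and gives the stated bound when $B=0$.
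\end{proof}

On forms we apply this proposition componentwise.

\subsection{The gauge action}

By Lemma \ref{lem:mult}, $\cG$ and $\cG_\C$ are Hilbert Lie groups. They act smoothly on $\cC$ by $g^*\bA=\bA+g^{-1}d_\bA g$. The pointwise polar decomposition writes every element of $\cG_\C$ as $e^{i\xi}g$ with $\xi\in W_2(\g)$ and $g\in\cG$.

\begin{lemma}\label{lem:quot}
The quotient $\cC/\cG$ is a Hilbert manifold, and $\cC\to\cC/\cG$ is a principal bundle. Every point of $\cM_H$ has a $C^\infty$ representative.
\end{lemma}

\begin{proof}
Suppose that $g_j^*(A_*+\alpha_j)=A_*+\alpha_j'$, where $\alpha_j$ and $\alpha_j'$ converge in $W_1$. Then
\begin{equation}\label{eq:g}
 \nabla_{A_*}g_j=g_j\alpha_j'-\alpha_jg_j .
\end{equation}
This says that $g_j$ is parallel for a unitary connection on $\operatorname{End}\C^n$. The Kato--Sobolev inequality for that connection gives
\[
 \|g_j-g_l\|_6\le C\bigl(\|\alpha_j-\alpha_l\|+\|\alpha_j'-\alpha_l'\|\bigr).
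\]
Since $|g_j|$ is bounded, \eqref{eq:g} shows that $\nabla_{A_*}g_j$ converges in $L^2\cap L^6$. Hence $g_j$ converges uniformly. Differentiating \eqref{eq:g} shows that $g_j-1$ converges in $W_2$, so the action is proper. It is free, because $|g-1|$ is constant for an element $g$ of a stabilizer. By Proposition \ref{prop:green} and the inverse function theorem, the Coulomb condition $d_A^*(A'-A)=0$ defines a slice at $A+iB$. This proves the first assertion.

By the implicit function theorem, we can also put $A$ in Coulomb gauge relative to a nearby smooth connection. In that gauge \eqref{eq:H} is a first order elliptic system with a quadratic nonlinearity. Bootstrapping from $L^6_{\rm loc}$ proves smoothness.
\end{proof}

\subsection{The Bogomolny moduli space}

The quantity $\|F_A^-\|^2-\|F_A^+\|^2$ is continuous on $\cA$. By Stokes' theorem, compactly supported perturbations do not change it. Hence
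\begin{equation}\label{eq:CW}
 \|F_A\|^2=\cE_*+2\|F_A^+\|^2\qquad(A\in\cA).
\end{equation}
Let $A\in\cC_B$. By \eqref{eq:W}, the operator
\[
 R_A=D_A^*\Delta_A^{-1}:W_0\to W_1
\]
is a right inverse of $D_A$, and $\|R_Af\|=\|f\|_{-1}$. The operator $P_A=1-R_AD_A$ is the $L^2$-orthogonal projection of $W_1$ onto $K_A=\ker D_A$. Both depend smoothly on $A$. Thus $\cC_B$ is a submanifold of $\cA$, the spaces $K_A$ form a vector bundle $K\to\cC_B$, and $\cM_B$ is a manifold with tangent bundle $K/\cG$.

\begin{lemma}\label{lem:finite}
For $A\in\cC_B$ we have $0<\dim K_A<\infty$.
\end{lemma}

\begin{proof}
We may assume that $A$ is smooth. The forms $\iota_{\partial_\mu}F_A$ lie in $L^2$, are annihilated by $D_A$, and are not all zero. So $K_A\neq0$.

For the upper bound we compare $D_A$ with nearby operators of Callias type. By the asymptotic theorem for monopoles in \cite[Section 1]{CS}, applied to the adjoint bundle, $F_A\to0$ at infinity and the eigenvalues of $-i\ad\Phi(x)$ lie within $C/(1+|x|)$ of a finite set $\Sigma\subset\R$. Choose $s_0>0$ so that $|\lambda+s|\ge s$ for all $\lambda\in\Sigma$ and $0<s<s_0$.

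The connection $A_s=A+is\,dx_0$ on $\g_\C$ is unitary and anti-self-dual, and the preceding arguments apply to it. Pointwise,
\[
 s|u|\le|(\ad\Phi+is)u|+C(1+|x|)^{-1}|u|,
\]
so Hardy's inequality gives
\begin{equation}\label{eq:s}
 s\|u\|\le C\|\nabla_{A_s}u\|,
\end{equation}
with $C$ independent of $s$. Thus the space $W_0$ defined by $A_s$ is $L^2$, and $D_{A_s}:W_1\to L^2$ is onto. On its kernel, $\|\nabla_{A_s}c\|^2\le C\int|F_A||c|^2$. Together with \eqref{eq:s} and the decay of $F_A$, this bounds $\|c\|_{W_1}$ by a multiple of the $L^2$ norm of $c$ on a ball. So the operators $D_{A_s}$ form a continuous family of surjective Fredholm operators. Their kernels have one finite dimension $d$ for all $0<s<s_0$.

If $v\in K_A\otimes\C$, then $|D_{A_s}v|\le Cs|v|$. By \eqref{eq:sob} and \eqref{eq:s}, for every $R>0$,
\[
 \|v-P_{A_s}v\|=\sup_u\frac{|\langle D_{A_s}v,u\rangle|}{\|\nabla_{A_s}u\|}
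 \le Cs\|v\|_{L^{6/5}(|x|<R)}+C\|v\|_{L^2(|x|>R)} .
\]
Hence $P_{A_s}v\to v$ as $s\to0$. Every finite dimensional subspace of $K_A\otimes\C$ therefore injects into $\ker D_{A_s}$ for small $s$, and $\dim K_A\le d$.
\end{proof}

\section{Solving the equation near the Bogomolny moduli space}\label{sec:local}

\subsection{A criterion for smoothness}

\begin{lemma}\label{lem:reg}
There is an absolute constant $\epsilon_0>0$ such that $\cC_H$ is a submanifold of $\cC$ near each of its points with $\|B\|_3<\epsilon_0$.
\end{lemma}

\begin{proof}
Since $F_A^+=\frac12[B\wedge B]^+$, on self-dual forms we have
\[
 d_\bA^+d_A^*u=\tfrac12\Delta_Au+B\pr(B\pr u)+B\pr\nabla_Au .
\]
By Lemma \ref{lem:mult} and Proposition \ref{prop:green}, this operator is Fredholm of index zero from $W_2$ to $W_0$. Also
\[
 \operatorname{Re}\langle d_\bA^+d_A^*u,u\rangle\ge\bigl(\tfrac12-C\|B\|_3-C\|B\|_3^2\bigr)\|\nabla_Au\|^2 .
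\]
For small $\epsilon_0$ the operator is therefore invertible, and $d_\bA^+:W_1\to W_0$ is onto. The vectors $d_\bA(i\xi)$ lie in $\ker d_\bA^+$. By \eqref{eq:L}, $d\m_\bA$ maps them onto $W_0$. Hence $(F^+,\m)$ is a submersion at $\bA$.
\end{proof}

\subsection{The proof of Main Theorem \ref{M1}}

\begin{proof}
Part (c) is Lemma \ref{lem:reg}, and the assertion about $\cM_B$ was proved above. The remaining statements are invariant under dilations, so we take $\cE_*=1$. For $A\in\cC_B$ we then have $\|F_A\|=1$, $\|R_A\|\le C$, and $\|v\|_{W_1}\le C\|v\|$ on $K_A$.

We use the contraction principle in the following form. If $S$ is a quadratic map of norm at most $C$ on a Banach space, there is $r=r(C)>0$ such that, for $\|w\|<r/2$, the equation $c=w+S(c)$ has exactly one solution with $\|c\|\le r$. This solution satisfies $\|c\|\le2\|w\|$ and depends smoothly on parameters.

\emph{Step 1: the map $\Xi$.} This step follows the scheme of \cite{NO}. For $c=\alpha+iB$ with $\alpha,B$ real, put
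\[
 Q(c)=\Bigl(-i\sum[\alpha_\mu,B_\mu],\ \tfrac1{\sqrt2}[c\wedge c]^+\Bigr).
\]
If $A\in\cC_B$, then $D_Ac+Q(c)=0$ holds exactly when $A+c\in\cC_H$ and $d_A^*\alpha=0$. So, for $v\in K_A$, the equation
\begin{equation}\label{eq:fix}
 c=iv-R_AQ(c)
\end{equation}
is equivalent to
\begin{equation}\label{eq:fix2}
 A+c\in\cC_H,\qquad d_A^*\alpha=0,\qquad P_A\alpha=0,\qquad P_AB=v.
\end{equation}
For $\|v\|$ below an absolute constant, \eqref{eq:fix} has a unique solution in a $W_1$-ball of absolute radius. Set $\Xi(A,v)=A+c$. This map is smooth and $\cG$-equivariant. The first component of $Q(c)$ is imaginary, so $\alpha=d_A^*u$ for a self-dual form $u\in W_2$, and
\begin{equation}\label{eq:quad}
 \|u\|_{W_2}+\|\alpha\|_{W_1}+\|B-v\|_{W_1}\le C\|v\|^2 .
\end{equation}

\emph{Step 2: a retraction onto $\cC_B$.} Let $A'\in\cA$, with $\|F_{A'}\|<2$ and with $\|F_{A'}^+\|_{W_0}$ below a small absolute constant. Consider the following system for $(\alpha,u)\in W_1(\Lambda^1\otimes\g)\times W_2(\Lambda^+\otimes\g)$:
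\begin{equation}\label{eq:ret}
 \alpha=d_{A'-\alpha}^*u,\qquad F_{A'-\alpha}^+=0 .
\end{equation}
It has the form
\[
 (\alpha-d_{A'}^*u,\ d_{A'}^+\alpha)=(0,F_{A'}^+)+(\alpha\pr u,\ \alpha\pr\alpha).
\]
The operator $d_{A'}^+d_{A'}^*=\frac12\Delta_{A'}+F_{A'}^+\pr$ has an inverse of norm at most $C$. Hence the left side is an isomorphism $W_1\times W_2\to W_1\times W_0$ whose inverse has norm at most $C$. So \eqref{eq:ret} has a unique solution in a ball of absolute radius. It has norm at most $C\|F_{A'}^+\|_{W_0}$ and depends smoothly on $A'$.

\emph{Step 3: the inverse of $\Xi$.} Let
\[
 \cV=\{A'+iB\in\cC_H:\|F_{A'}\|<2,\ \|B\|<2\epsilon\}.
\]
On $\cV$ we have $D_{A'}B=0$. So \eqref{eq:e2} gives $\|B\|_{W_1}\le C\epsilon$, and hence $\|F_{A'}^+\|_{W_0}\le C\epsilon^2$. For small $\epsilon$, Lemma \ref{lem:reg} shows that $\cV$ is a submanifold, and Step 2 defines a smooth map
\[
 \Theta:\cV\to K,\qquad \Theta(A'+iB)=(A,P_AB),\quad\text{where } A=A'-\alpha .
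\]
Since $\alpha=d_A^*u$ and $F_A^+=0$, we have $d_A^*\alpha=0$ and $P_A\alpha=0$. Thus $c=\alpha+iB$ satisfies \eqref{eq:fix2} with $v=P_AB$, and $\|c\|_{W_1}\le C\epsilon$. Uniqueness in Step 1 gives $\Xi\circ\Theta=\mathrm{id}$ on $\cV$.

Conversely, let $\|v\|<\epsilon$. By \eqref{eq:quad}, $\Xi(A,v)\in\cV$, and the pair $(\alpha,u)$ of Step 1 is the small solution of \eqref{eq:ret} for $A'=A+\alpha$. Hence $\Theta(\Xi(A,v))=(A,v)$. So $\Xi$ is a diffeomorphism from $\{\|v\|<\epsilon\}$ onto the open subset $\Theta^{-1}\{\|v\|<\epsilon\}$ of $\cC_H$. It descends to the quotients by $\cG$, and (a) follows from \eqref{eq:quad}.

\emph{Step 4: part (b).} Let $A'+iB\in\cC_H$ satisfy $\|F_{A'}\|\,\|B\|<\epsilon$. By \eqref{eq:CW}, $\|F_{A'}\|\ge1$, so $\|B\|<\epsilon$. By \eqref{eq:sob} and \eqref{eq:e2},
\[
 \|F_{A'}^+\|\le C\|B\|_4^2\le C\|F_{A'}\|^3\|B\|^2\le C\epsilon^2\|F_{A'}\| .
\]
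Now \eqref{eq:CW} gives $\|F_{A'}\|<2$, so $A'+iB\in\cV$. Since $\|P_AB\|\le\|B\|<\epsilon$, this point lies in the image of the disc bundle.
\end{proof}

\section{Complex gauge orbits}\label{sec:KH}

We deform a configuration inside its orbit so that $\m$ decreases linearly. A bound on the supremum of the generator of the deformation will control all the other norms.

\begin{proof}[Proof of Main Theorem \ref{M2}]
\emph{Uniqueness.} Let $0\neq\xi\in W_2(\g)$ and $\bA_t=(e^{it\xi})^*\bA$. By \eqref{eq:L},
\[
 \tfrac{d}{dt}\langle\m(\bA_t),\xi\rangle=\langle L_{\bA_t}\xi,\xi\rangle>0 .
\]
So $\m$ cannot vanish at both $\bA_0$ and $\bA_1$. Uniqueness follows from the polar decomposition.

\emph{Existence.} The space $C_c^\infty$ is dense in $W_0=\Delta_{A_*}W_2$. By \eqref{eq:L} and Proposition \ref{prop:green}, the image of any orbit under $\m$ is open. So the orbit contains a point $\bA_0$ with $f=\m(\bA_0)\in C_c^\infty$. Consider the ordinary differential equation
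\begin{equation}\label{eq:flow}
 \dot\bA=d_\bA(i\xi),\qquad \xi=-L_\bA^{-1}f,
\end{equation}
whose right side is a smooth vector field on $\cC$. Its solution starting at $\bA_0$ is $\bA_t=g_t^*\bA_0$, where $\dot g_t=ig_t\xi_t$ and $g_0=1$. By \eqref{eq:L}, $\m(\bA_t)=(1-t)f$. It suffices to show that the solution exists up to $t=1$. In what follows, constants may depend on $\bA_0$ but not on $t\in[0,1]$.

Pairing $L_\bA\xi=-f$ with $\xi$ gives
\[
 \|\dot\bA\|^2=\|\nabla_A\xi\|^2+\|[B,\xi]\|^2\le C\|f\|_{6/5}\|\nabla_A\xi\| .
\]
With \eqref{eq:sup}, this yields $\|\dot\bA\|+\|\xi\|_\infty\le C$. Integration by parts gives
\[
 \|\nabla_A\xi\|_4^4\le C\|\xi\|_\infty\|\nabla_A\xi\|_4^2\,\|\nabla_A^2\xi\|,
 \quad\text{so}\quad \|\nabla_A\xi\|_4^2\le C\|\nabla_A^2\xi\| .
\]
Put $N=1+\|F_A\|+\|\nabla_AB\|+\|B\|_4^2$. As in the proof of Proposition \ref{prop:green}, $\|D_Ad_A\xi\|\le CN$. So \eqref{eq:e1} gives
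\[
 \|\nabla_A^2\xi\|^2\le CN^2+CN\|\nabla_A^2\xi\|,
\]
and hence $\|\nabla_A^2\xi\|+\|\nabla_A\xi\|_4^2\le CN$. Since $\dot A=-[B,\xi]$ and $\dot B=d_A\xi$, we obtain
\[
 \|\nabla_A\dot\bA\|+\|\dot\bA\|_4^2\le CN,\qquad
 \dot N\le C\bigl(\|\nabla_A\dot\bA\|+\|B\|_4\|\dot\bA\|_4\bigr)\le CN .
\]
By Gr\"onwall's inequality $N$ is bounded. Then $\dot\bA$ is bounded in $L^4$, and so is $A_t-A_*$. It follows that $\dot\bA$ is bounded in the $W_1$ norm defined by $A_*$. The solution therefore has a limit at any finite end time $t\le1$, and continues past it.

\emph{Smoothness.} By \eqref{eq:L}, $\m$ is a submersion. For $\bA$ near $\m^{-1}(0)$, the implicit function theorem gives a smooth map $\xi(\bA)$ with $\m((e^{i\xi(\bA)})^*\bA)=0$. So $\varpi$ is smooth near $\m^{-1}(0)$. It is a submersion along $\m^{-1}(0)$, because it restricts there to the quotient map. Both properties extend to all of $\cC$ by $\cG_\C$-invariance. Finally, $\cZ=\varpi^{-1}(\cM_H)$ and $\varpi$ is open, which gives the homeomorphism.
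\end{proof}

\section{On the singularities of the moduli space}\label{sec:sing}

\subsection{From obstructions to singular points}

\begin{proposition}\label{prop:crit}
Let $t\mapsto\bA_t\in\cZ$ be holomorphic on a disc containing $[0,1]$, with $\bA_0=A_*$. Suppose that $d_{\bA_1}\omega=0$ for some nonzero $\omega\in L^2(\Lambda^+\otimes\g_\C)$. Then $\cM_H$ is not a $C^1$ submanifold near $\varpi(\bA_1)$.
\end{proposition}

\begin{proof}
Let $R=2d_{A_*}^*\Delta_{A_*}^{-1}$. By Lemma \ref{lem:mult}, $d_{\bA_t}^+R-1$ is a holomorphic family of compact operators on $W_0$, and it vanishes at $t=0$. Thus $d_{\bA_t}^+$ has closed range of finite codimension. By the analytic Fredholm theorem, it is onto for all $t$ outside a discrete set. At $t=1$ the codimension $d$ is positive, since the complex bilinear pairing with $\omega$ annihilates the range.

Near $\bA_1$, solve the component of $F^+=0$ in this range by the implicit function theorem. The solutions form a complex submanifold. In a holomorphic chart of it centered at $\bA_1$, the set $\cZ$ is the zero set of a holomorphic map $\kappa$ to $\C^d$ with $d\kappa_0=0$. There are zeros $p_j\to0$ at which $d\kappa$ is onto.

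Suppose that $\cM_H$ is a $C^1$ submanifold near $\varpi(\bA_1)$. By Main Theorem \ref{M2}, so is $\kappa^{-1}(0)$ near $0$. Its tangent space $T$ at $0$ is the limit of the spaces $\ker d\kappa_{p_j}$, so $T$ is a complex subspace of codimension $d$. Near $0$, the set $\kappa^{-1}(0)$ is a graph over $T$. For small $w\in T$, the holomorphic map $\kappa(w+\cdot):T^\perp\to\C^d$ thus has exactly one zero in a fixed small ball, and the local degree of this zero is independent of $w$.

At $p_j$, for large $j$, the zero is nondegenerate and has degree one. At $0$ the degree is $\dim\mathcal O_{T^\perp,0}/(\kappa_1,\dots,\kappa_d)$; see \cite[Chapter 5, Section 2]{GH}. This is at least $d+1$, because $d\kappa_0=0$. We have a contradiction.
\end{proof}

\subsection{Complex translates of monopoles}

Let $I=(-\ell/2,\ell/2)$. Nahm's equations for Hermitian $k\times k$ matrices $T_j(s)$ on $I$ are $\dot T_1=i[T_2,T_3]$ and its cyclic permutations. We use two solutions:
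\begin{enumerate}
\item[(N1)] $k=1$, $\ell$ is arbitrary, and $T=0$.
\item[(N3)] $k=3$, $\ell=\pi$, and $T=(\sec s\,J_1,\ \sec s\,J_2,\ -\tan s\,J_3)$, where $J_jw=ie_j\times w$ on $\C^3$.
\end{enumerate}
The second is the well-known axially symmetric solution; see \cite{ES}. Its poles are simple with irreducible residues, and $T_j(-s)=T_j(s)^{\mathsf t}$ in the basis $e_1,e_2,ie_3$.

Let $\sigma_j$ be the Pauli matrices, $(\tau_\mu)=(-i,\sigma_1,\sigma_2,\sigma_3)$ and $(\bar\tau_\mu)=(i,\sigma_1,\sigma_2,\sigma_3)$. For $z=(z_0,\vec z)\in\C^4$ put $\tau(z)=\sum z_\mu\tau_\mu$ and $\bar\tau(z)=\sum z_\mu\bar\tau_\mu$. On $\C^2\otimes\C^k$-valued functions on $I$, define
\begin{align*}
 \sD_z&=\partial_s+\textstyle\sum\sigma_jT_j-\tau(z):H_0^1\to L^2,\\
 \sD_z^\dagger&=-\partial_s+\textstyle\sum\sigma_jT_j-\bar\tau(z):L^2\to H^{-1}.
\end{align*}
These operators are bounded by Hardy's inequality, and $\sD_z^\dagger$ is the adjoint of $\sD_{\bar z}$. Let $E_z=\ker\sD_z^\dagger$. Translation in $z_0$ conjugates both operators by $e^{-iz_0s}$. We use this to identify $E_z$ with $E_{(0,\vec z)}$, and we make all estimates at $z_0=0$.

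We use Nahm's construction as proved by Hitchin \cite[Section 2]{H83}. It says that, for real $z$, the spaces $E_z$ have dimension two, and the connection obtained by orthogonal projection is an $\SU(2)$ monopole of finite energy and charge $k$. The eigenvalues of its Higgs field tend to $\pm i\ell/2$.

By Nahm's equations, $\sD_z^\dagger\sD_z=-\partial_s^2+\sum(T_j-z_j)^2$ at $z_0=0$. In particular, this operator commutes with the $\sigma_j$. For $x\in\R^3$,
\begin{equation}\label{eq:rho}
 \|\sD_xw\|^2=\|\dot w\|^2+\sum\|(T_j-x_j)w\|^2\ge\rho^2\|w\|^2,
\end{equation}
where the norms are those of $L^2(I)$. For (N1) we take $\rho=\pi/\ell$. For (N3) we can take $\rho>1$. Indeed, $J_1$ and $J_2$ have no common eigenvector, so $(J_1-b_1)^2+(J_2-b_2)^2\ge\delta>0$ uniformly in $b\in\R^2$. Since $\sec s\ge1$, the inequality holds with $\rho^2=1+\delta$.

\begin{lemma}\label{lem:trans}
The monopole extends to a holomorphic anti-self-dual connection on the bundle $E$ over $\{|\operatorname{Im}\vec z|<\rho\}$. For $t\in\C$ with $|t|<\rho$, identify $E|_{\R^3+te_3}$ with $E|_{\R^3}$ by parallel transport in the $z_3$ direction. This identification and its inverse are bounded on $\R^3$. The resulting complex monopoles $\bA(t)$ have $\bA(t)-\bA(0)\in W_1(\Lambda^1\otimes\mathfrak{sl}_2(\C))$, and this difference is holomorphic in $t$.
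\end{lemma}

\begin{proof}
Let $\vec z=x+iy$ with $|y|\le\rho'<\rho$. Then
\[
 \operatorname{Re}\langle\sD_z^\dagger\sD_zw,w\rangle=\|\sD_xw\|^2-|y|^2\|w\|^2\ge(1-\rho'^2/\rho^2)\|\sD_xw\|^2 .
\]
So $\sG=(\sD^\dagger\sD)^{-1}$ exists. If $H_0^1$ is given the norm $\|\sD_xw\|$, then $\sD$, $\sD^\dagger$ and $\sG$ are bounded uniformly in $x$ and $y$. Hence $\Pi=1-\sD\sG\sD^\dagger$ is a bounded holomorphic family of projections onto $E_z$. It defines the connection $\nabla=\Pi d$, whose Higgs field $-i\Pi s\Pi$ is bounded. Differentiating $\Pi$ gives
\begin{equation}\label{eq:dPi}
 \Pi\,\partial_\mu\Pi=\Pi\tau_\mu\sG\sD^\dagger,\qquad(\partial_\mu\Pi)\Pi=\sD\sG\bar\tau_\mu\Pi .
\end{equation}
We have $\tau_\mu\bar\tau_\nu=\delta_{\mu\nu}+\eta_{\mu\nu}$, where $\eta$ is a matrix-valued anti-self-dual 2-form. The curvature is therefore $F_{\mu\nu}=2\Pi\sG\eta_{\mu\nu}\Pi$, which is anti-self-dual. It is trace free by analytic continuation.

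By \eqref{eq:rho} and Hardy's inequality, $(1+|x|)\|w\|\le C\|\sD_xw\|$. So $\sG$ has norm $O((1+|x|)^{-2})$ on $L^2$, and the same bound holds for $F$. On a slightly smaller tube, Cauchy's estimates bound $\partial\Pi$ and give $\nabla F=O((1+|x|)^{-2})$. Parallel sections satisfy $\partial v=(\partial\Pi)v$, so the transport and its inverse are bounded.

Finally, $\partial_t\bA(t)=\iota_{\partial_3}F_{\bA(t)}$. Integrating shows first that $\bA(t)-\bA(0)$, and then that its $\bA(0)$-covariant derivative, are $O((1+|x|)^{-2})$, locally uniformly in $t$. They are pointwise holomorphic in $t$, so the lemma follows.
\end{proof}

For (N1), the elements of $E_z$ are $v(s)=e^{-s\bar\tau(z)}v(0)$. At $z=(0,x+iy)$ they satisfy $\ddot v=(\vec z\cdot\vec z)v$, so $\partial_s^2|v|^2\ge|x|^2|v|^2$ when $|x|^2>2|y|^2$. Comparison with the hyperbolic cosine then gives
\begin{equation}\label{eq:decay}
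 |v(s)|^2\le\frac{|x|}{2\sinh\bigl((\ell/2-|s|)|x|\bigr)}\,\|v\|_{L^2(I)}^2 .
\end{equation}
In the next two propositions, $E'$ denotes the bundle of (N1) on an interval $I'$ of length $\ell$, and primes mark the objects attached to it.

\subsection{An obstruction for charges three and one}

Let $E$ be the bundle of (N3). Fix $y$ and $\ell$ with
\[
 1<y<\min(\rho,2),\qquad \pi<\ell<\pi/(2-y),
\]
and put $z'=z-2ie_3$. By Lemma \ref{lem:trans}, both $E_z$ and $E'_{z'}$ are defined on $\R^3+iye_3$.

\begin{proposition}\label{prop:ex1}
On $\R^3+iye_3$ there is a nonzero, exponentially decaying, covariantly closed self-dual 2-form with values in $\operatorname{Hom}(E'_{z'},E_z)$.
\end{proposition}

\begin{proof}
We first solve the analogous equation on the interval. Put
\[
 (Y_0,Y_1,Y_2,Y_3)=(i\partial_s,\ T_1,\ T_2,\ T_3-2i).
\]
Let $u_{\mu\nu}(s)\in\C^3$ be the self-dual form with components
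\[
 u_{01}=u_{23}=\alpha e_1+\beta e_2,\qquad u_{02}=u_{31}=-\beta e_1+\alpha e_2,\qquad u_{03}=u_{12}=\gamma e_3 .
\]
The system
\begin{equation}\label{eq:div}
 \textstyle\sum_\nu Y_\nu u_{\nu\lambda}=0\qquad(\lambda=0,1,2,3)
\end{equation}
is equivalent to
\begin{align*}
 \gamma&=\beta\sec s,& \dot\alpha&=\gamma\sec s-\alpha\tan s-2\beta,\\
 \dot\gamma&=2\alpha\sec s,& \dot\beta&=-\beta\tan s+2\alpha .
\end{align*}
It has the solution
\[
 \alpha=-\cos^2s\,\sin s,\qquad\beta=\cos^3s,\qquad\gamma=\cos^2s,
\]
which vanishes at both ends of $I=(-\pi/2,\pi/2)$.

We transfer this solution to $\R^3$ by a computation of the kind familiar from the ADHM calculus; compare \cite{CGT}. Regard each component $u$ as the operator $L^2(I',\C^2)\to L^2(I,\C^2\otimes\C^3)$ given by $v\mapsto v|_I\otimes u$. It maps $H_0^1(I')$ to $H_0^1(I)$, and
\[
 \sD u-u\sD'=\textstyle\sum\tau_\nu(Y_\nu u),\qquad \sD^\dagger u-u\sD'^\dagger=\sum\bar\tau_\nu(Y_\nu u).
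\]
Set $\omega_{\mu\lambda}=\Pi\,u_{\mu\lambda}\,\Pi'$. This is self-dual and invariant under translation in $z_0$. Using \eqref{eq:dPi}, $\Pi\sD=0$ and $\sD'^\dagger\Pi'=0$, we find
\[
 \sum_\mu\nabla_\mu\omega_{\mu\lambda}
 =\sum_{\mu,\nu}\Pi\Bigl(\tau_\mu\bar\tau_\nu\,\sG\,(Y_\nu u_{\mu\lambda})-\tau_\nu\bar\tau_\mu\,(Y_\nu u_{\mu\lambda})\,\sG'\Bigr)\Pi' .
\]
The terms containing $\delta_{\mu\nu}$ vanish by \eqref{eq:div}. Self-dual and anti-self-dual $4\times4$ matrices commute, so
\[
 \sum_{\mu,\nu}\eta_{\nu\mu}\otimes Y_\nu u_{\mu\lambda}=\sum_{\mu}\eta_{\mu\lambda}\otimes\sum_\nu Y_\nu u_{\nu\mu}=0 .
\]
Thus the remaining terms vanish too. So $\omega$ is divergence free and, being self-dual, closed. It decays exponentially by \eqref{eq:decay}, because $\ell>\pi$.

To see that $\omega\ne0$, take $z=z_3e_3$. Let $\chi$ be a unit vector with $\sigma_3\chi=\chi$, and put $b=\chi\otimes(e_1+ie_2)$. Then $\sum\sigma_jT_jb=-\tan s\,b$. Hence $\psi=\cos s\,e^{-\bar z_3s}b$ is orthogonal to the range of $\sD_z$. With $v=e^{-z_3's}\chi\in E'_{z'}$,
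\[
 \langle\omega_{01}v,\psi\rangle=\langle u_{01}v,\psi\rangle=-i\int_{-\pi/2}^{\pi/2}\cos^3s\ e^{-(2z_3-i)s}\,ds .
\]
This is a nonzero entire function of $z_3$, so it does not vanish identically on $\R+iy$.
\end{proof}

\subsection{An obstruction for a symmetric cube}

The group $G_2$ needs a second example. Now let $E$ be the bundle of (N1) on an interval of length $\pi$. Put $z'=z-ie_3$, and take $\ell>3\pi$ and $1-\pi/\ell<y<1$. Again $E_z$ and $E'_{z'}$ are defined on $\R^3+iye_3$.

\begin{proposition}\label{prop:ex2}
If $\ell$ is large enough, then on $\R^3+iye_3$ there is a nonzero, exponentially decaying, covariantly closed self-dual 2-form with values in $V=(S^3E_z\otimes E'_{z'})^*$.
\end{proposition}

\begin{proof}
We use Penrose's contour integral, in the coupled form of \cite{H80}. For a nonzero row vector $\zeta\in\C^2$, call the planes $\zeta\bar\tau(z)=\mathrm{const}$ in $\C^4$ the \emph{$\zeta$-planes}. Let $\theta(\zeta)$ be the wedge product of the two entries of $\zeta\bar\tau(dz)$. It is a nonzero self-dual form, quadratic in $\zeta$. Since $F\wedge\theta=0$, an anti-self-dual connection is flat on each $\zeta$-plane.

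\emph{Step 1: parallel sections.} Let $v$ be a local section of either bundle, and let $w\in\C^4$. By \eqref{eq:dPi}, $\partial_wv-\nabla_wv=\sD\sG\bar\tau(w)v$. At an endpoint of the interval this equals $\bar\tau(w)\partial_s(\sG v)$. Therefore the functionals $v\mapsto\zeta v(\text{endpoint})$ are parallel along the $\zeta$-planes.

Let $\cN=\{(z,\zeta):\zeta\ne0,\ \zeta\bar\tau(z')=0\}$, a connected complex manifold. Write $M=\bar\tau(z)$. The equation of $\cN$ is $\zeta M=i\zeta\sigma_3$, so on $\cN$
\[
 \zeta(M-i)=-2i\zeta_2\,(0,1),\qquad\zeta(M+i)=2i\zeta_1\,(1,0).
\]
The functions $\cosh(\pi\lambda/2)/(\lambda\mp i)$ of $\lambda$ are entire and of exponential type. It follows that
\[
 \varphi=\frac{\zeta\cosh(\pi M/2)}{\zeta_1\zeta_2}
\]
is holomorphic on $\cN$, and that $|\varphi|\le Ce^{C|z|}/|\zeta|$ with $C$ absolute. It is not identically zero, since for $\zeta=(1,1)$ one can choose $M$ with $\zeta M=i\zeta\sigma_3$ and $M^2=0$.

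Over $\cN$, define $f\in E_z^*$ and $f'\in(E'_{z'})^*$ by
\[
 f(v)=\varphi\,v(0)=\frac{\zeta v(\pi/2)+\zeta v(-\pi/2)}{2\zeta_1\zeta_2},\qquad f'(v')=\zeta v'(0)=\zeta v'(\ell/2).
\]
Then $h=f^{\otimes3}\otimes f'$ is a holomorphic section of $V$ over $\cN$, wherever $V$ is defined. It is homogeneous of degree $-2$ in $\zeta$ and parallel along the $\zeta$-planes.

\emph{Step 2: the form.} The function $q=\det(\zeta,\zeta\bar\tau(z'))$ is independent of $z_0$, quadratic in $\zeta$, and constant on $\zeta$-planes. Forgetting $z_0$ identifies $\cN$ with the smooth hypersurface $\{q=0\}$ in $\C^3\times(\C^2\setminus0)$. Near $\R^3+iye_3$ we have $\vec z\,'\ne0$, so $q(\vec z,\cdot)$ has two zeros on $\mathbb P^1$, counted with multiplicity. Define
\[
 \omega=\sum_{q=0}\operatorname{Res}\ \frac{h\,\theta}{q}\,(\zeta_1d\zeta_2-\zeta_2d\zeta_1),
\]
using any local holomorphic extensions of $h$ off the hypersurface. The integrand has degree zero in $\zeta$. Two extensions differ by a multiple of $q$, so $\omega$ is well defined. Writing the residues as contour integrals shows that $\omega$ is holomorphic, also where the two zeros coincide.

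The $\zeta$-planes project isomorphically onto the planes $q=\mathrm{const}$ in $\C^3$, and the connection is flat along them. Extend $h$ holomorphically on a local transversal to these planes, and then by parallel transport along them. For this extension $d_\nabla(h\theta/q)=0$ at each fixed $\zeta$. Hence $d_\nabla\omega=0$.

At distinct zeros $\zeta^\pm$, the functionals $f'(\zeta^\pm)$ are linearly independent. If $\omega$ vanished on $\R^3+iye_3$, then by analyticity $\varphi$ would vanish on an open subset of $\cN$, and so identically. Thus $\omega\ne0$.

\emph{Step 3: decay.} Let $\vec z=x+iye_3$ with $|x|$ large, and normalize the zeros by $|\zeta^\pm|=1$. At these zeros $z_0^2=-\vec z\,'\cdot\vec z\,'$, and the derivative of $q$ along $\mathbb P^1$ has modulus $2|z_0|$. So $|z|\le C|x|$, and the denominators of the residues are bounded below. By \eqref{eq:decay} and the bound on $\varphi$,
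\[
 |\omega|\le C_\ell\,e^{(C-\ell/4)|x|},
\]
where $C$ does not depend on $\ell$ or $y$. Take $\ell>4C$.
\end{proof}

\subsection{The proof of Main Theorem \ref{M3}}

\begin{proof}
By hypothesis, the Dynkin diagram of $\g$ has a full subdiagram of type $A_3$, $B_2$ or $G_2$. Let $\mathfrak l\subset\g$ be the corresponding Levi subalgebra and $\mathfrak s=[\mathfrak l,\mathfrak l]$. Then $\mathfrak s$ contains $\su(2)\oplus\su(2)$ as follows, where $E$ and $E'$ denote the defining representations of the two summands.

If $\mathfrak s$ is $\su(4)$ or $\mathfrak{sp}(2)$, take the block diagonal embedding. Then $\mathfrak s_\C$ contains $\operatorname{Hom}(E',E)$, and we use the two monopoles of Proposition \ref{prop:ex1}, with $y'=2-y$. If $\mathfrak s=\g_2$, take the subalgebras of a short root and of a long root orthogonal to it. Then $\mathfrak s_\C$ contains the self-dual representation $S^3E\otimes E'$, and we use the two monopoles of Proposition \ref{prop:ex2}, with $y'=1-y$.

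In the notation of Lemma \ref{lem:trans}, put
\[
 \bA_t=\bigl(\bA(ity)\oplus\bA'(-ity')\bigr)+\xi\,dx_0,\qquad A_*=\bA_0,
\]
where $\xi$ is a constant in the center of $\mathfrak l$. This is a holomorphic family in $\cZ$, defined on a disc of radius greater than one.

The limiting Higgs field of the direct sum at $t=0$ is regular in $\mathfrak s$, because $\ell>\pi$ in the first case and $\ell>3\pi$ in the second. A root of $\g$ that is not a root of $\mathfrak l$ is nonzero on the center of $\mathfrak l$. So $A_*$ has maximal symmetry breaking for generic $\xi$.

Since $\xi$ commutes with $\mathfrak s$, Proposition \ref{prop:ex1} or \ref{prop:ex2} gives a nonzero $\omega\in L^2(\Lambda^+\otimes\g_\C)$ with $d_{\bA_1}\omega=0$. By Proposition \ref{prop:crit}, $\cM_H$ is not a $C^1$ submanifold near $\varpi(\bA_1)$. The path $\varpi(\bA_t)$, $0\le t\le1$, joins this point to $[A_*]$.
\end{proof}

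\end{document}
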